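# Exact Hubbard Models with Analytic Configuration Spaces for Quasicrystalline Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hubbard model for an infinite quasicrystal must specify how each orbital depends on its surroundings. Numerical work on the eightfold optical quasicrystal suggested that this dependence is smooth on one compact configuration space. Here we prove that every isolated band of every analytic quasiperiodic potential in up to three dimensions has an exponentially localised Wannier basis that depends analytically on the phases of the potential. The band is then exactly a Hubbard model on finitely many superposed lattices. Conversely, the configuration space of any continuous Wannier basis is a disjoint union of tori. In two dimensions with at most five frequencies, the least number of tori is half the rank of the integer matrix that labels the band. Every isolated band of the eightfold quasicrystal needs exactly two, so the genus-two octagon used so far cannot carry continuous Wannier functions. For the lowest band we identify two lattices on which it becomes an incommensurate bilayer with analytic parameters.

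---

Optical quasicrystals bring interacting quantum matter without a unit cell into the laboratory [1,2]. Their many-body physics is most easily studied in a Hubbard model, which requires a basis of localised Wannier functions. Since no two sites are equivalent, the thermodynamic limit also requires control of how these functions vary from site to site.

Gottlob and Schneider [3] constructed Wannier functions numerically for the eightfold optical quasicrystal (8QC). They sorted the sites by local environment into a configuration space, an octagon with opposite edges identified. They argued that the orbitals, and hence all Hubbard parameters, vary smoothly on this surface of genus two. This picture has since been used to explain gaps within the lowest band [4]. It rests on finite-size calculations for one potential, and the continuity of the orbitals was not proved.

Rigorous constructions of non-periodic Wannier functions exist in one dimension [5] and, under an additional spectral assumption, in higher dimensions [6]. Bols recently proved that a vanishing Chern number suffices on the lattice $\mathbb Z^2$ [7]. These results treat one realisation of the potential at a time. For a prescribed set of sites, covariant Wannier bases have been related to the freeness of a projective module [8,9]. Bands of quasiperiodic potentials are also known to carry integer labels [10–12]. These works leave open whether a band has a smooth configuration space, and which spaces can occur.

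In this paper, we answer both questions. The main external tool is Rieffel's cancellation theorem for noncommutative tori [13], and our existence proof adapts his decomposition of projective modules into standard ones. One of our obstructions is the quantum counterpart of the constraints on continuous atomic surfaces found by Frenkel, Henley and Siggia [14].

In Sec. I, we construct analytic Hubbard models for general quasiperiodic potentials. In Sec. II, we determine the smallest configuration space in two dimensions. In Sec. III, we apply the results to the 8QC. The appendices contain the technical proofs.

## I. TIGHT-BINDING MODEL FOR QUASIPERIODIC POTENTIALS

In dimension $d\le3$, consider
$$H_\theta=-\Delta+\mathcal V(\theta+Kx),\qquad \theta\in\mathbb T^N=\mathbb R^N/\mathbb Z^N,\quad N>d. \tag{1}$$
The function $\mathcal V$ is real-valued and real-analytic on $\mathbb T^N$. The rows of the $N\times d$ matrix $K$ are the frequencies. They span $\mathbb R^d$ and are linearly independent over $\mathbb Q$.

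The translation $(T_yf)(x)=f(x-y)$ maps $H_\theta$ to $H_{\theta-Ky}$. Every orbit $\theta+K\mathbb R^d$ is dense, so the spectrum does not depend on $\theta$. An *isolated band* is a non-empty bounded part of the spectrum at positive distance from the rest. We denote its projector by $P_\theta$ and its number of states per unit volume by $\rho>0$.

For $n\in\mathbb Z^N$ put $k_n=K^{T}n$, and define a linear map on $\Lambda^d\mathbb Z^N$ by
$$\tau(a_1\wedge\dots\wedge a_d)=\det(k_{a_1},\dots,k_{a_d}).$$

### A. Continuous Wannier bases

A *continuous Wannier basis* assigns to each $\theta$ an orthonormal basis of $\operatorname{Ran}P_\theta$. Each orbital $w$ is defined up to a phase and has a position $r(w)$, for instance its centre of mass. We require three properties.

- **(W1) Covariance.** $T_y$ maps the basis at $\theta$ to the basis at $\theta-Ky$ and adds $y$ to all positions.
- **(W2) Localisation.** $\|e^{\gamma|x-r(w)|}w\|\le C$, with the same $\gamma,C>0$ for all orbitals.
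- **(W3) Continuity.** Each orbital at $\theta_0$ extends to a family of orbitals at nearby $\theta$, along which $|w\rangle\langle w|$ is norm-continuous and $r(w)$ is continuous.

The *configuration space* $\Sigma$ is the set of pairs $(\theta,w)$ with $r(w)=0$. Every orbital of every realisation is a translate of exactly one point of $\Sigma$.

### B. Layers

Let $L\subset\mathbb Z^N$ be a subgroup of rank $N-d$ whose real span $L_{\mathbb R}$ is complementary to $K\mathbb R^d$. A *layer* consists of the torus $L_{\mathbb R}/L$ and a Hermitian line bundle $\mathcal L$ on it. The bundle records the phase freedom of the orbitals.

Choose a basis $a_1,\dots,a_d$ of the integer vectors orthogonal to $L$, oriented so that $a=a_1\wedge\dots\wedge a_d$ has $\tau(a)>0$. The torus covers the subtorus
$$\Sigma_a=\{\theta:\ a_i\cdot\theta\in\mathbb Z\text{ for all }i\}$$
with some finite number $m$ of sheets.

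In the realisation $\theta$, the orbitals of the layer are indexed by pairs $s=(\sigma,y)$, where $\sigma\in L_{\mathbb R}/L$ lies over $\theta+Ky$. The points $y$ form a translated Bravais lattice with $m$ orbitals per point. We call
$$\ell=m\,a_1\wedge\dots\wedge a_d$$
the *label* of the layer. Its density of orbitals is $\tau(\ell)$. Every decomposable $\ell\in\Lambda^d\mathbb Z^N$ with $\tau(\ell)>0$ is the label of some layer.

**Lemma 1.** *Every continuous Wannier basis consists of finitely many layers, and $\Sigma$ is the disjoint union of their tori. The positions $r(w)$ stay within a bounded distance of the lattice points.*

The proof is in Appendix A.

### C. Hubbard model

Appendix B assigns to the band a topological class
$$\xi(P)=c+\xi_{d+4}+\xi_{d+8}+\dots,\qquad c\in\Lambda^d\mathbb Z^N,\quad \xi_j\in\Lambda^j\mathbb Z^N. \tag{2}$$
The leading term $c$ is the gap label, with $\rho=\tau(c)$. Each layer also has a class, equal to its label plus terms of higher degree. The higher terms vanish when $\mathcal L$ is trivial.

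In a Wannier basis, the Hamiltonian projected to the band, with contact interactions of strength $g$, is
$$\hat H=\sum_{s,t}J_{st}\,\hat a_s^\dagger\hat a_t+\frac12\sum_{s,t,u,v}U_{stuv}\,\hat a_s^\dagger\hat a_t^\dagger\hat a_u\hat a_v, \tag{3}$$
where $J_{st}=\langle w_s|H_\theta|w_t\rangle$ and $U_{stuv}=g\int\bar w_s\bar w_tw_uw_v$.

We call a continuous basis *analytic* if, in a suitable local gauge, $w_s$, $J_{st}$ and $U_{stuv}$ extend holomorphically under $\theta\to\theta+\eta$ for $|\eta|<\eta_0$ and there obey
$$|w_s(x)|\le Ce^{-\gamma|x-y_s|},\qquad |J_{st}|\le Ce^{-\gamma|y_s-y_t|},\qquad |U_{stuv}|\le Ce^{-\gamma\,\mathrm{diam}\{y_s,y_t,y_u,y_v\}}. \tag{4}$$
The constants must be independent of $\theta$ and of the sites.

**Proposition 2.** *A finite collection of layers carries a continuous Wannier basis of the band if and only if their classes add up to $\xi(P)$. In that case it carries an analytic one.*

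The proof is in Appendix D. Appendix C shows that $\xi(P)$ is always a sum of layer classes, and that trivial line bundles suffice when $\xi(P)=c$. By Eq. (2), the latter holds whenever $N\le d+3$. Together these statements give the first main result.

**Theorem 1.** *Every isolated band of (1) has an analytic Wannier basis. Its configuration space is a finite disjoint union of tori of dimension $N-d$. For $N\le d+3$, the orbitals can be chosen as single-valued analytic functions on these tori.*

No deep-lattice limit, weak-modulation assumption or Diophantine condition is needed. The range $N\le d+3$ includes the standard octagonal, decagonal, dodecagonal and icosahedral potentials.

## II. CONFIGURATION SPACE: THE MINIMAL NUMBER OF TORI

Now let $d=2$. The label $c$ is an antisymmetric integer matrix, and we write its rank as $2M$.

**Theorem 2.**

(a) *The configuration space of every continuous Wannier basis consists of at least $M$ tori.*

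(b) *If $N\le5$, there is an analytic Wannier basis with exactly $M$ tori.*

(c) *If $M\ge2$, then in every continuous Wannier basis two distinct orbitals have the same position for some $\theta$. Every realisation contains pairs of orbitals that are arbitrarily close together.*

### A. Lower bound

By Lemma 1 and Proposition 2, $c=\sum_\alpha\ell_\alpha$, summed over the layers. Each $\ell_\alpha$ has rank two, which proves (a).

### B. Attaining the bound

For $N\le5$ we have $\xi(P)=c$. By Proposition 2, it suffices to write $c$ as a sum of $M$ decomposable terms of positive density.

The normal form of antisymmetric integer matrices gives
$$c=\sum_{j=1}^M a_j\wedge a_j'$$
with $2M$ linearly independent integer vectors. The numbers $t_j=\tau(a_j\wedge a_j')$ add up to $\rho$, but some may be negative or zero. We remove these by a descent.

Suppose $t_j\le0$, and let $t_i\ge\rho/M$ be the largest of the numbers. Put $\delta=(t_i-t_j)/2$, so that $\delta\ge\rho/2M$. Consider the map
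$$v\mapsto\big(\tau(v\wedge a_i),\ \tau(v\wedge a_i')\big),\qquad v\in\mathbb Za_j+\mathbb Za_j'.$$
It is injective, because $t_i\ne0$ and $k_v\neq0$ for $v\ne0$.

- If $t_j<0$, its image is a planar lattice of cell area $t_i|t_j|\le\delta^2$. By Minkowski's theorem, the image contains a non-zero point with both coordinates at most $\delta$ in modulus.
- If $t_j=0$, its image is a rank-two subgroup of a line, so it contains arbitrarily small non-zero points.

In either case we may take $v$ primitive in $\mathbb Za_j+\mathbb Za_j'$. For one of the choices $u\in\{a_i,a_i'\}$ we then have $0<|\tau(v\wedge u)|\le\delta$.

After a change of basis within each pair, the two terms read $u'\wedge u$ and $v\wedge v'$. For every integer $n$,
$$u'\wedge u+v\wedge v'=(u'+nv)\wedge u+v\wedge(v'-nu). \tag{5}$$
This move transfers density $n\,\tau(v\wedge u)$ between the two terms. We choose $n$ so that the new densities differ by at most $\delta$, instead of $2\delta$. The sum $\sum_jt_j^2$ then decreases by at least
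$$\tfrac32\delta^2\ge\frac{3\rho^2}{8M^2}.$$
The procedure must therefore stop after finitely many moves, and at that point all $t_j$ are positive. This proves (b).

### C. Collisions of Wannier centres

If $M\ge2$, then $c\wedge c\ne0$. Since $\ell_\alpha\wedge\ell_\alpha=0$, two different layers satisfy $\ell_\alpha\wedge\ell_\beta\ne0$.

Follow one orbital of each layer as $\theta$ ranges over $\mathbb R^N$. By Lemma 1, their positions are continuous and differ by bounded amounts from linear functions of $\theta$. These linear functions are invertible combinations of the two phases $a_i\cdot\theta$ of the respective layer.

The four vectors $a_i$ involved are independent, so the difference of the two linear functions maps $\mathbb R^N$ onto $\mathbb R^2$. On a suitable plane, $r_\alpha-r_\beta$ is thus an invertible linear map plus a bounded continuous map. By Brouwer's fixed-point theorem it has a zero.

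Every orbit comes arbitrarily close to this $\theta$. With (W1) and (W3), this proves (c).

## III. TWO-DIMENSIONAL EIGHTFOLD OPTICAL QUASICRYSTAL

With lengths in units of half the laser wavelength, the 8QC potential is
$$V(x)=V_0\sum_{j=0}^3\sin^2\pi(e_j\cdot x+\theta_j),\qquad e_j=\big(\cos\tfrac{j\pi}4,\ \sin\tfrac{j\pi}4\big).$$
Let $b_0,\dots,b_3$ be the standard basis of $\mathbb Z^4$, so that $k_{b_j}=e_j$, and write $b_{ij}=b_i\wedge b_j$.

### A. Gap labels

The rotation $\hat R$ by $45^\circ$ satisfies $\hat RH_\theta\hat R^{-1}=H_{\Omega\theta}$, where $\Omega$ acts as $b_0\to b_1\to b_2\to b_3\to-b_0$. The label $c$ is invariant under $\Omega$ (Appendix B). Hence, for some integers $p$ and $q$,
$$c=p\,(b_{01}+b_{12}+b_{23}+b_{03})+q\,(b_{02}+b_{13}),\qquad \rho=2\sqrt2\,p+2q. \tag{6}$$
The Pfaffian of $c$ is $2p^2-q^2$, which cannot vanish because $c\neq0$. Thus $M=2$, and Theorem 2 gives the following.

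**Theorem 3.** *Every isolated band of the 8QC has an analytic Wannier basis on two tori. It has no continuous Wannier basis with a connected configuration space, and none whose centres keep a positive minimal distance.*

The same holds for five-, ten- and twelvefold symmetric potentials with $N=4$. An invariant label of rank two would define a rational $\Omega$-invariant plane, whereas the characteristic polynomial of $\Omega$ is cyclotomic and hence irreducible.

In particular, the orbitals cannot be continuous on the glued octagon of Ref. [3]. Indeed, suppose the orbitals and their local potentials were parametrised continuously by a closed surface with coordinate $\Phi$. The map $(\Phi,y)\mapsto\theta$ would be locally injective, since two nearly equal orbitals cannot be orthogonal. By invariance of domain it would be a local homeomorphism, so (W3) would hold and Theorem 3 would apply.

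This does not affect the validity of the numerical Hamiltonian of Ref. [3], and quantities such as its on-site energy may still be continuous. Its orbitals, however, must jump somewhere, and no other construction on that surface can avoid this.

### B. The lowest band as a bilayer

Ref. [3] finds numerically that the lowest band is isolated for $V_0$ between about 1 and 10 recoil energies, with $\rho=2(\sqrt2-1)$. We take this as input. Equation (6) then forces $(p,q)=(1,-1)$, and expanding the products shows that
$$c=(b_1-b_0)\wedge(b_2-b_1)+(b_0-b_1+b_2)\wedge b_3. \tag{7}$$
Each term has density $\sqrt2-1$. The corresponding Bravais lattices are
$$\Gamma_1=\mathbb Z(e_0+e_1)+\mathbb Z(e_1+e_2),\qquad \Gamma_2=\mathbb Z(1+\sqrt2)e_1+\mathbb Ze_3.$$
The first is rhombic with angle $45^\circ$. The second is rectangular, with the silver mean as its aspect ratio.

The four vectors in Eq. (7) form a basis of $\mathbb Z^4$. The phases $\theta$ are therefore equivalent to the offsets $u_1\in\mathbb R^2/\Gamma_1$ and $u_2\in\mathbb R^2/\Gamma_2$ of the two lattices. The configuration $\sigma_y$ of a site $y$ in one layer is its position relative to the other lattice. For two sites in different layers, their separation determines both configurations.

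By Proposition 2, the single-particle Hamiltonian of the band is exactly
$$\hat H_0=\sum_{\alpha=1,2}\ \sum_{y\in u_\alpha+\Gamma_\alpha}\ \sum_{n\in\Gamma_\alpha}J^\alpha_n(\sigma_y)\,\hat a^\dagger_{\alpha,y}\hat a_{\alpha,y+n}+\sum_{y,y'}\Big[t(y-y')\,\hat a^\dagger_{1,y}\hat a_{2,y'}+\text{h.c.}\Big]. \tag{8}$$
Each $J^\alpha_n$ is analytic on a torus and $t$ is analytic on $\mathbb R^2$. Both decay exponentially with distance, as do the interactions. Equation (8) has the form of an incommensurate bilayer model [15] with Aubry–André-type modulations in each layer.

Analyticity also makes this description compact: $O(\log^4(1/\varepsilon))$ coefficients determine the infinite operator $\hat H_0$ to accuracy $\varepsilon$ in norm. To see this, take $D=O(\log(1/\varepsilon))$.

- By Eq. (4), it suffices to keep $O(D^2)$ hopping vectors $n$, and $O(D^2)$ Fourier modes of each $J_n^\alpha$.
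- For $t$, periodise on a square of side $D$ and keep the $O(D^4)$ modes with wave number up to $D$. Use the result inside that square and zero outside.

The Schur test bounds the total error by a polynomial in $D$ times $e^{-\gamma'D}$, for some $\gamma'>0$.

### C. Rotational symmetry

The lattices $\Gamma_1$ and $\Gamma_2$ break the eightfold symmetry. There is an obstruction to restoring it, even with more layers.

At a symmetric phase $\theta_*=\Omega\theta_*$, define
$$\chi=\sum_s\langle w_s|\hat R|w_s\rangle.$$
This number is the same for all uniformly exponentially localised bases with a bounded number of centres per unit area. For two such bases, the double sum $\sum_{s,t}\langle w_s|\hat R|w_t'\rangle\langle w_t'|w_s\rangle$ converges absolutely, because the rotation moves a point $y$ by a distance proportional to $|y|$. The two orders of summation give the two values of $\chi$.

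Suppose now that $\hat R$ maps a continuous Wannier basis to itself. If it fixed an orbital at $\theta_*$ up to a phase, it would preserve the layer of that orbital. The group $L$ of this layer would then span a rational $\Omega$-invariant plane, which is impossible. So no orbital is fixed, and $\chi=0$.

The construction of Ref. [3] at $\theta=0$ has one orbital on the symmetry centre, while the others are permuted in groups of eight. Provided these orbitals form a localised basis of the band, as found there numerically, $|\chi|=1$. The lowest band then has no Wannier basis that is both continuous and eightfold symmetric.

## IV. CONCLUSION

Every isolated band of an analytic quasiperiodic potential in up to three dimensions is exactly a Hubbard model on finitely many lattices, with analytic and exponentially decaying parameters. Continuous configuration spaces are always unions of tori. In two dimensions with up to five frequencies, the gap label fixes their minimal number, which is two for the 8QC.

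Our proof establishes the existence of suitable trial orbitals but gives neither a formula for them nor a value for $\gamma$. The resulting Wannier functions need not be real or maximally localised. The theorems assume only an isolated band, while the statements specific to the lowest 8QC band use the numerical findings of Ref. [3] quoted above. A natural next step is to minimise the spread on the lattices $\Gamma_1$ and $\Gamma_2$ and compute the coefficients in Eq. (8).

## Appendix A: Shape of configuration space

We prove Lemma 1. Let $\mathcal W$ be the set of all pairs $(\theta,|w\rangle\langle w|)$. Distinct orbitals at the same $\theta$ have projectors at distance one. By (W3), the map $\mathcal W\to\mathbb T^N$ is therefore a local homeomorphism, and continuations are unique.

**Compactness.** Take a sequence $(\theta_n,w_n)$ in $\Sigma$. The $w_n$ have bounded energy and so are bounded in the Sobolev space $H^2$. Together with (W2), this gives a subsequence with $\theta_n\to\theta$ and $w_n\to w$ in $L^2$.

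The unit vector $w$ lies in $\operatorname{Ran}P_\theta$, so it overlaps some orbital $w'$ at $\theta$. For large $n$, $w_n$ overlaps the continuation of $w'$ and hence equals it up to a phase. Thus $\Sigma$ is compact.

**Covering.** By compactness and (W1), all orbitals can be continued over balls of one fixed radius. Hence $\mathcal W\to\mathbb T^N$ is a covering. Since $\mathcal W\cong\Sigma\times\mathbb R^d$, it has finitely many components. Each is of the form $\mathbb R^N/L$ with $L\subset\mathbb Z^N$, and translations act on it by $\theta\mapsto\theta-Ky$.

**Rank of $L$.** On one component, the position is a continuous $L$-periodic function with $r(\theta-Ky)=r(\theta)+y$. It is bounded on $L_{\mathbb R}$, so $L_{\mathbb R}\cap K\mathbb R^d=0$. The corresponding component of $\Sigma$ is $\mathbb R^N/(L+K\mathbb R^d)$. Its compactness forces $L_{\mathbb R}+K\mathbb R^d=\mathbb R^N$. The component is therefore the torus $L_{\mathbb R}/L$, and the lines spanned by the orbitals form the bundle $\mathcal L$.

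Finally, the lattice position is the linear map $r^0$ that vanishes on $L_{\mathbb R}$ and satisfies $r^0(-Ky)=y$. The difference $r-r^0$ is a continuous function on the torus and so is bounded.

## Appendix B: Topological classes of bands and layers

Let $\mathfrak B_K=C(\mathbb T^N)\rtimes\mathbb R^d$. This is the norm closure of the operator families with kernels $F(\theta+Kx,x'-x)$, where $F$ is continuous and compactly supported. It contains the free resolvent and is stable under multiplication by the potential. It therefore contains the resolvent of $H$ and the projector $P$ [10]. The trace per unit volume $\mathcal T=\int F(\theta,0)\,d\theta$ is faithful, and $\rho=\mathcal T(P)$.

We use two published theorems.

1. **Connes [16].** For an action of $\mathbb R$ on a C\*-algebra $A$, there is an isomorphism $K_j(A\rtimes\mathbb R)\cong K_{j+1}(A)$, natural under equivariant homomorphisms.
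2. **Rieffel [13, Theorem 7.1].** Over a noncommutative torus whose parameter matrix is not rational, finitely generated projective modules with the same class in $K_0$ are isomorphic.

**Cancellation.** Choose $d$ frequencies that span $\mathbb R^d$. By Green's imprimitivity theorem [17], $\mathfrak B_K$ is stably isomorphic to $C(\mathbb T^{N-d})\rtimes\mathbb Z^d$, where $\mathbb Z^d$ acts by rotations. The rotation angles are the coordinates of the remaining frequencies in the chosen ones, and they are not all rational. Rieffel's theorem thus applies. Two projections in matrix algebras over $\mathfrak B_K$ with the same class are equal to $vv^*$ and $v^*v$ for some matrix $v$ over $\mathfrak B_K$.

**The class $\xi$.** Let $\mathcal C$ be a compact convex set of $N\times d$ matrices containing $0$. Let $\mathbb R^d$ act on $\mathcal C\times\mathbb T^N$, using the matrix $K'$ on the fibre over $K'\in\mathcal C$. Restriction to any fibre is an equivariant isomorphism in K-theory. By Connes' theorem, applied $d$ times, it remains one after taking crossed products.

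This identifies all the groups $K_0(\mathfrak B_{K'})$, and a continuous path of projections has constant class. At $K'=0$, the Fourier transform gives $\mathfrak B_0=C_0(\mathbb T^N\times\mathbb R^d)$. The Chern character is an integral isomorphism for tori. Integrating it over the momentum space $\mathbb R^d$ gives
$$\xi:\ K_0(\mathfrak B_K)\ \cong\bigoplus_{j\equiv d\ (\mathrm{mod}\ 2)}\Lambda^j\mathbb Z^N .$$

**Symmetries.** Complex conjugation of kernels acts on all $\mathfrak B_{K'}$ at once. At $K'=0$ it conjugates vector bundles and reverses the momentum. It therefore multiplies the component of degree $j$ by
$$(-1)^{(j+d)/2}(-1)^d=(-1)^{(j-d)/2}.$$
Since $P$ is real, only degrees $j\equiv d\pmod4$ occur in $\xi(P)$. For $d\le3$ none of these is below $d$, which proves Eq. (2).

A rotation symmetry acts in the same way on all $\mathfrak B_{tK}$ with $0\le t\le1$. It preserves the orientation of momentum space, so it leaves $c$ invariant.

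**Layers.** For a layer, let $E$ be the rank-$m$ bundle on $\Sigma_a$ obtained by summing $\mathcal L$ over the sheets. Represent $E$ by a continuous matrix-valued projection $\Pi$ on $\Sigma_a$. Take a normalised bump function $\varphi$, a product of one-dimensional bumps, with support so small that its lattice translates are disjoint. Then
$$Q_\theta=\sum_{y:\ \theta+Ky\in\Sigma_a}T_y|\varphi\rangle\langle\varphi|T_y^{-1}\otimes \Pi(\theta+Ky)$$
is a projection over $\mathfrak B_K$ with $\mathcal T(Q)=\tau(\ell)$. The class of the layer is $\xi(Q)$, and we claim that
$$\xi(Q)=a_1\wedge\dots\wedge a_d\wedge\operatorname{ch}(E). \tag{B1}$$

Choose integer coordinates in which the $a_i$ are the first $d$ basis vectors. The upper $d\times d$ block of $K$ then has positive determinant. Deform it to the identity through invertible matrices, and deform the lower block to zero. For sufficiently narrow $\varphi$, this deforms $Q$ continuously into $Q_1^{\otimes d}\otimes\Pi$.

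Here $Q_1$ is the projection onto one orbital per cell in $C(\mathbb T)\rtimes\mathbb R$. By Bloch's theorem this algebra is $C(\mathbb T)$ tensored with the compact operators, and $Q_1$ has rank one. It therefore generates $K_0\cong\Lambda^1\mathbb Z$. Multiplicativity of the Chern character gives Eq. (B1) up to a sign that depends only on $d$. We fix this sign by orienting momentum space.

The leading term of Eq. (B1) is $\ell$. If $\mathcal L$ is trivial, then $E$ is flat, so $\operatorname{ch}(E)=m$ and $\xi(Q)=\ell$.

## Appendix C: Decomposition into layers

For a basis $b_1,\dots,b_N$ of $\mathbb Z^N$, write $b_I$ for the wedge product over an index set $I$.

**A basis with small minors.** For every $\varepsilon>0$, there is a basis with
$$0<|\tau(b_I)|<\varepsilon\qquad\text{for all }|I|=d. \tag{C1}$$

Start from a basis with $\mu=|\tau(b_1\wedge\dots\wedge b_d)|>0$. Subtract integer combinations of $b_1,\dots,b_d$ from the other vectors, until their frequencies have coordinates in $[-\frac12,\frac12]$ with respect to $k_{b_1},\dots,k_{b_d}$. All minors $\tau(b_I)$ are now at most $d!\,\mu$ in modulus.

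Since $k_{b_{d+1}}\ne0$, one of its coordinates is non-zero. Exchanging $b_{d+1}$ with the corresponding vector replaces $\mu$ by a number in $(0,\mu/2]$. Iterating makes all minors arbitrarily small.

It remains to make them non-zero. After a further change of basis $h$, the product of all minors is a polynomial in $h$ of bounded degree, and it is not identically zero on $SL_N(\mathbb R)$. The group $SL_N(\mathbb Z)$ is Zariski dense, and such polynomials lie in a finite-dimensional space. Hence a fixed finite subset of $SL_N(\mathbb Z)$ always contains an $h$ for which the product is non-zero. Applying it enlarges the minors by a bounded factor only.

**Higher degrees.** Let $|I|=d+2k$ with $k\ge1$, and split $I=I'\cup\{i_1,\dots,i_{2k}\}$ with $|I'|=d$. Take the layer with label $\pm b_{I'}$ of positive density, and with a line bundle of first Chern class
$$\beta=n\,b_{i_1}\wedge b_{i_2}+b_{i_3}\wedge b_{i_4}+\dots+b_{i_{2k-1}}\wedge b_{i_{2k}}.$$
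By Eq. (B1), its class is $\pm b_{I'}\wedge e^\beta$. This equals $\pm n\,b_I$ plus terms of degrees from $d$ to $|I|-2$, and the integer $n$ is arbitrary.

Working in order of decreasing $|I|$, we subtract at most $2^N$ such layers from $\xi(P)$ and are left with some $c'\in\Lambda^d\mathbb Z^N$. No subtraction is needed if $\xi(P)=c$.

Each $b_I$ with $|I|=d$ is a layer class up to sign, so $\xi(P)$ is an integer combination of layer classes. The trace is additive and equals $\tau(\ell)$ on each layer. This recovers the gap-labelling formula $\rho=\tau(c)$. It also gives $\tau(c')>\rho-2^N\varepsilon$.

**Degree $d$.** Write
$$c'=\sum_{|J|=d-1}v_J\wedge b_J,\qquad v_J\in\mathbb Z^N.$$
Every term is decomposable. If $|J\cup J'|=d$, we can move any integer multiple of $b_{J\cup J'}$ from the term $J$ to the term $J'$ without changing this form.

These moves define a connected graph on the sets $J$. Choose a rooted spanning tree and work inwards from its leaves. By Eq. (C1), each term other than the root can be given a density in $(0,\varepsilon)$ by exchange with its parent. The root is left with density greater than $\rho-2^{N+1}\varepsilon$, which is positive for small $\varepsilon$.

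All terms are now labels of layers, which we equip with trivial line bundles. Hence $\xi(P)$ is a sum of layer classes.

## Appendix D: Construction and exponential localisation of the Wannier functions

We prove Proposition 2. Fix a finite collection of layers and let $Q$ be the direct sum of their projections. Let $\mathcal H_\theta=\bigoplus_{(\sigma,y)}\mathcal L_\sigma$ be the tight-binding Hilbert space. Placing the bump $\varphi$ on every site defines an isometry $G_\theta$ on $\mathcal H_\theta$ with $GG^*=Q$.

Write $\|f\|_\gamma=\|e^{\gamma|x|}f\|$. An *orbital family* is a collection of functions $f_\sigma$, defined in local unit frames of $\mathcal L$ and continuous in $\sigma$ in this norm. It defines an operator $F_\theta:\mathcal H_\theta\to L^2$ whose columns are $T_yf_\sigma$.

The overlap of two columns is at most $e^{-\gamma|y-y'|}\sup_\sigma\|f_\sigma\|_\gamma^2$. The Schur test therefore gives
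$$\|F_\theta\|\le C_\gamma\sup_\sigma\|f_\sigma\|_\gamma. \tag{D1}$$
If $f_\sigma(x)$ is jointly continuous and compactly supported, the entries of $FG^*$ lie in $\mathfrak B_K$ by definition. By Eq. (D1), the same holds for every orbital family.

**Necessity.** By (W2) and (W3), a continuous Wannier basis on these layers is an orbital family for the norm $\|\cdot\|_{\gamma/2}$. Then $v=FG^*$ satisfies $vv^*=P$ and $v^*v=Q$, so $\xi(P)=\xi(Q)$.

**Trial orbitals.** Conversely, suppose $\xi(P)=\xi(Q)$. By cancellation, there is a $v$ over $\mathfrak B_K$ with $vv^*=P$ and $v^*v=Q$. The operator $vG$ is unitary from $\mathcal H_\theta$ onto $\operatorname{Ran}P_\theta$.

Approximate $v$ in norm by an element $u$ with a continuous, compactly supported kernel. By covariance, the columns of $uG$ form an orbital family.

Translated Gaussians span a dense subspace in the norm $\|\cdot\|_1$. On a torus, analytic sections of a line bundle are uniformly dense among the continuous ones. By Eq. (D1), we can therefore replace this family by a finite sum of Gaussians with coefficients analytic in $\sigma$, such that
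$$\sup_\theta\|F_\theta-v_\theta G_\theta\|<\tfrac15.$$

**Löwdin transformation.** The operator $A=PF$ is within $1/5$ of the unitary $vG$. It is thus invertible onto $\operatorname{Ran}P$, and $S=A^*A$ obeys $\|S-1\|<1/2$. As in Refs. [3,18], set
$$W=AS^{-1/2}.$$
The columns $w_s$ of $W$ form an orthonormal basis of the band. The construction commutes with translations, so (W1) holds with $r(w_s)=y_s$.

**Analyticity and decay.** Fix $\theta$ and shift it by $\eta$. For each layer, decompose $\eta=\eta^\perp-K\eta^\parallel$ with $\eta^\perp\in L_{\mathbb R}$. The index $(\sigma,y)$ moves to $(\sigma+\eta^\perp,y+\eta^\parallel)$. Using a finite atlas of analytic unit frames, this identifies $\mathcal H_{\theta+\eta}$ with $\mathcal H_\theta$. Let $\hat y$ multiply by the unshifted site positions.

Following Combes and Thomas [19], introduce
$$F(\eta,\nu)=e^{\nu\cdot x}F_{\theta+\eta}\,e^{-\nu\cdot\hat y},\qquad P(\eta,\nu)=e^{\nu\cdot x}P_{\theta+\eta}\,e^{-\nu\cdot x}.$$
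Both are holomorphic and bounded for small complex $(\eta,\nu)$, uniformly in $\theta$.

For $F$, this follows from Eq. (D1), because Gaussians are entire under translation. The operator $P(\eta,\nu)$ is a contour integral of the resolvent of
$$(-i\nabla+i\nu)^2+\mathcal V(\theta+\eta+Kx).$$
This is a small, relatively bounded, holomorphic perturbation of $H_\theta$. Hence $P(\eta,\nu)$ is holomorphic and bounded even as a map from $L^2$ to $H^2$.

Now put
$$A(\eta,\nu)=P(\eta,\nu)F(\eta,\nu),\qquad S(\eta,\nu)=A(\bar\eta,-\bar\nu)^*A(\eta,\nu).$$
On a smaller neighbourhood, $\|S(\eta,\nu)-1\|<3/4$, so the binomial series for $S^{-1/2}$ converges. Thus $AS^{-1/2}$ is holomorphic and bounded into $H^2$.

For real $\eta$ and imaginary $\nu$, its columns are $e^{\nu\cdot(x-y_s)}w_s(\theta+\eta)$. By analytic continuation, these functions are holomorphic and bounded in $H^2$ for all small $(\eta,\nu)$.

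Choosing real $\nu$ along the coordinate directions gives exponential decay in $H^2$, and hence (W2) and (W3). Since $H^2\subset L^\infty$ for $d\le3$, the decay also holds pointwise. Inserting these bounds into the integrals for $J$ and $U$, with $\bar w_s$ continued as $\overline{w_s(\theta+\bar\eta)}$, proves Eq. (4) after reducing $\gamma$. This completes the proof of Proposition 2.
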